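\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\Csum}{C_{\mathrm{sum}}}

\title{On the Sum Capacity of Fading MISO Broadcast Channels with Finite-Precision CSIT}
\author{Claude}
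\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the $K$-user fading multiple-input single-output (MISO) broadcast channel in which the transmitter knows the channels only to a fixed precision. The sum capacity at power $P$ is known to be $\log P+o(\log P)$, and we are interested in the remainder. First, we propose a rate-splitting (RS) scheme with one stream for every subset of users, in which each binary layer of a stream has its own linear precoder. Then, we prove that no code exceeds the sum rate
\[
\log P+\tau\Bigl(\frac12+\frac13+\cdots+\frac1K\Bigr)\log\log P+O(1),
\]
where $\tau\in[0,1]$ measures how well the transmitter can tell the users' channel directions apart. The scheme attains the coefficient of $\log\log P$ for every fading law with two users, and for any number of users whose uncertainty sets are disjoint. It is optimal to within a constant gap for $K$ users with small bounded estimation errors, and for two users in symmetric Ricean fading. Finally, we show that in these two cases the gap between RS with Gaussian codebooks and the sum capacity is unbounded.
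\end{abstract}

\section{Introduction}

With perfect channel state information at the transmitter (CSIT), the capacity region of the multi-antenna broadcast channel (BC) is known \cite{WSS}. With imperfect CSIT, both the capacity and the optimal strategy are open \cite{MC}. Lapidoth, Shamai and Wigger \cite{LSW} formulated the basic case, in which the estimation error does not shrink with the transmit power $P$. They conjectured that only one degree of freedom (DoF) survives. Davoodi and Jafar \cite{DJ} proved this for bounded densities and any number $K$ of users, so that the sum capacity is $\log P+o(\log P)$.

Serving a single user already yields $\log P+O(1)$. The DoF result therefore does not say whether multi-user transmission is worth a bounded or an unbounded number of bits. The proof in \cite{DJ} counts the codewords of length $n$ that have the same image at a receiver. The count is of order $(\log P)^n$, and this step alone costs $\log\log P$ for each of the $K-1$ pairs of consecutive users.

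A toy example shows that part of this cost is real. Send $J$ binary digits $b_j=\pm1$, each on a slightly different beam, so that a receiver with real channel parameter $g$ observes
\[
\sum_{j=1}^J2^{J-j}\,b_j\,(g-j/J)+\text{noise}.
\]
If $g\ge2$, the output carries $J-O(1)$ bits. If $0<g<1/2$, the weights nearly vanish around $j=gJ$, and the later digits are squeezed by a factor of order $J$. The output then carries at most $J-\log J+O(1)$ bits. The transmitter has thus cleared $\log J$ bits at an unintended receiver while knowing only an interval for $g$. A private stream cannot simply be added in this space, since it would disturb the intended receiver. A stream that both receivers decode can.

This leads to rate splitting (RS). For perfect CSIT, Li, Yang and Shamai \cite{LYS} analyzed, to within a constant gap, the scheme that has one stream for every subset of users. Each stream is decoded inside its subset and is precoded to limit its effect outside. We carry this idea over to finite-precision CSIT, with the above layering in place of their minimum mean square error precoder. Let $\eta_K:=\sum_{i=1}^K1/i$. Our contributions are as follows.
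\begin{itemize}
\item We construct an RS scheme in which, for users with disjoint uncertainty sets, the streams of order $i\ge2$ together gain $\frac1i\log\log P$. The total gain over single-user transmission is $(\eta_K-1)\log\log P$, and two transmit antennas suffice (Proposition~\ref{prop:ach}).
\item We prove the upper bound $\log P+\tau(\eta_K-1)\log\log P+O(1)$ for all codes, all numbers of users and antennas, and all memoryless fading laws with finite variance and finite conditional differential entropy (Proposition~\ref{prop:conv}). The coefficient $K-1$ is thereby reduced to at most $\ln K$.
\item We show that the two coefficients agree for all such laws when $K=2$, and for a class including disjoint uncertainty sets when $K\ge3$. Under a regularity condition, this gives the sum capacity to within a constant gap (Corollary~\ref{cor:main}). For $K\ge3$ and arbitrary overlaps, we obtain only bounds on the coefficient.
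\end{itemize}

In the literature, RS is known to be optimal under partial CSIT in the DoF sense \cite{PC} and, in several settings, in the generalized DoF sense \cite{DYJ}. Its performance at finite power, including that of subset-indexed streams, has been optimized numerically \cite{MCL,MC}. Approximations finer than the DoF are available for related channels. These include the two-user scalar fading BC \cite{TY}, to which two-user isotropic fading reduces \cite{JG}, and the two-user BC with delayed CSIT \cite{VMA}. To the best of our knowledge, no unbounded gain over single-user transmission has been published for the model studied here.

Several of our tools have earlier sources. The toy example is an entropy version of Keich's construction of Kakeya sets \cite{Keich}, and part of its analysis is C\'ordoba's pair count \cite{Cordoba}. Lemma~\ref{lem:dense} is a finite form of the covering and projection theorems of Davies \cite{Davies} and Falconer \cite{Falconer}. Coding a common stream across slots that favor different users is familiar from alternating and parallel CSIT \cite{TJSP,JC}, and a harmonic sum over subsets of users also arises in \cite{MAT}. In the converse, Lemma~\ref{lem:first} is an entropy form of the alignment estimate of \cite{DJ}, and averaging over user orders is used in coded caching \cite{YMA}. The main new step is the channel resampling argument of Lemma~\ref{lem:next}.

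The model is given in Section~\ref{sec:model}. Sections~\ref{sec:scheme} and~\ref{sec:conv} contain the scheme and the upper bound, which are compared in Section~\ref{sec:opt}. Section~\ref{sec:concl} concludes, and three lemmas are proved in the Appendix.

\section{System Model and Preliminaries}\label{sec:model}

\subsubsection*{Notation}
Bold letters denote vectors and matrices, $[K]:=\{1,\ldots,K\}$, and $\one\{\cdot\}$ is an indicator. All logarithms are binary, and $\log^+x:=(\log x)^+$. We write $H(\cdot)$, $h(\cdot)$ and $D(\cdot\|\cdot)$ for entropy, differential entropy and divergence. We assume $P\ge2$ and put $L:=\log P$. Constants in $O(\cdot)$ may depend on the fading law and on fixed design choices, but never on $P$ or on the blocklength $n$.

\subsection{Channel model}

A transmitter with $M\ge2$ antennas serves $K\ge2$ single-antenna receivers. In slot $t\in[n]$, receiver $k$ observes
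\[
Y_{k,t}=\bH_{k,t}\bX_t+Z_{k,t},
\]
where $\bH_{k,t}\in\mathbb C^{1\times M}$ and the noises are independent $\CN(0,1)$. The tuples $(\Theta_t,\bH_{1,t},\ldots,\bH_{K,t})$ are i.i.d.\ and independent of the noises and messages. Their law does not depend on $P$. The CSIT $\Theta_t$, for instance a channel estimate or a feedback index, is known to all nodes. Receiver $k$ also knows $\bH_{k,t}$. We assume throughout that
\begin{equation}\label{eq:ass}
\E\|\bH_k\|^2<\infty,\qquad h(\bH_k\mid\Theta)>-\infty,\qquad k\in[K].
\end{equation}
These are the hypotheses of \cite{LSW}, written for complex memoryless fading.

The messages $W=(W_1,\ldots,W_K)$ are independent and uniform, and receiver $k$ must decode $W_k$ with vanishing error probability. The input is a function of $(W,\Theta^n)$ with $\sum_t\E\|\bX_t\|^2\le nP$. The supremum of the achievable sum rates is $\Csum(P)$.

\subsection{Channel directions and tests}

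The \emph{direction} of $\bh=(h_1,\ldots,h_M)$ is $\bg(\bh):=(h_2,\ldots,h_M)/h_1$, regarded as a point of $\mathbb R^{2M-2}$. By \eqref{eq:ass}, $\bg(\bH_k)$ has a conditional density $f_k(\bg\mid\theta)$. Define
\begin{equation}\label{eq:tau}
f_0:=\min_{k\in[K]}f_k,\qquad \tau:=1-\E\int f_0(\bg\mid\Theta)\,d\bg .
\end{equation}
For $K=2$, $\tau$ is the mean total variation distance between the two direction laws.

A \emph{test} is a measurable map $\phi(\theta,\bg)\in[K]$, which guesses the user from the direction. For $\cT\subseteq[K]$, let
\[
p_{k,\cT}:=\Prob\bigl(\phi(\Theta,\bg(\bH_k))\in\cT\bigr).
\]
The test is \emph{separating} if, for each $k$, we have $f_k=f_0$ almost everywhere on $\{\phi\ne k\}$. For $K=2$, the maximum likelihood test is always separating. For any $K$, if the conditional direction laws are mutually singular, then a separating test exists and $\tau=1$.

A \emph{wedge} is a set $\{\bg:\alpha(\bg)\beta(\bg)\le0\}$, where $\alpha,\beta$ are linearly independent real affine functions. Half-spaces and slabs are wedges. A \emph{simple set} is a finite, possibly empty, union of wedges. A test is \emph{simple} if it depends on $\theta$ only through a finite partition and every set $\{\bg:\phi(\theta,\bg)\notin\cT\}$ is simple up to a null set.

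\subsection{Elementary inequalities}

We use four standard facts. First, for $Z\sim\CN(0,1)$ independent of $U$ and for $c\ne0$,
\begin{equation}\label{eq:gain}
|I(U;cU+Z)-I(U;U+Z)|\le\bigl|\log|c|^2\bigr|.
\end{equation}
Second, if $\hat U$ and $\sigma>0$ are functions of $V$, comparison with a Gaussian density gives
\begin{equation}\label{eq:cross}
h(U\mid V)\le\E\log(\pi\sigma^2)+\E\bigl[|U-\hat U|^2/\sigma^2\bigr]\log e .
\end{equation}
Third, a non-negative integer random variable $N$ has $H(N)\le\log(e(1+\E N))$.

Finally, let $\bH_0\sim\CN(0,\mathbf I)$ be independent of $\Theta$. By \eqref{eq:ass}, the divergence of the law of $(\Theta,\bH_k)$ from that of $(\Theta,\bH_0)$ is finite. The Donsker--Varadhan inequality thus gives, uniformly over functions $u\ge0$,
\begin{equation}\label{eq:dv}
\E\log(1+u(\Theta,\bH_k))\le\log(1+\E u(\Theta,\bH_0))+O(1).
\end{equation}
Taking powers $\pm1/2$, we see that $\log\|\bh\|$, $\log|h_1|$ and $\log|\alpha(\bg(\bh))|$ are integrable under the law of $\bH_k$, for every affine $\alpha\ne0$.

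\section{Rate-Splitting with Layered Precoding}\label{sec:scheme}

In this section, we first design a signal that leaves free space at a prescribed set of directions. We then use one such signal for each subset of users.

\subsection{An input with a prescribed deficit}

\begin{lemma}\label{lem:blind}
Fix a simple set $\cA$. For every $a\ge2$, there is a random vector $\bB\in\mathbb C^M$ with $\E\|\bB\|^2=O(1)$ such that $F(\bh):=I(\bB;a\bh\bB+Z)$ satisfies
\[
\E\bigl|F(\bH_k)-\log a^2+\one\{\bg(\bH_k)\in\cA\}\log\log a\bigr|=O(1),\qquad k\in[K],
\]
uniformly in $a$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:blind}.
\end{proof}

The input consists of one real Gaussian symbol and $O(\log a)$ binary symbols, each with its own beam. The restriction to simple sets is mild.

\begin{lemma}\label{lem:dense}
Fix a finite measure with a density on $\mathbb R^{2M-2}$. For every $\epsilon>0$, every Borel set differs from some simple set by a set of measure at most $\epsilon$.
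\end{lemma}
\begin{proof}
See Appendix~\ref{app:dense}.
\end{proof}

\subsection{The $K$-user scheme}

As in \cite{LYS}, we split the messages and regroup the pieces into $2^K-1$ streams. Stream $\cT$ contains only pieces for users in $\cT$, and all these users decode it. The sum rate is the sum of the stream rates $R_\cT$.

For each non-empty $\cT$, choose a simple set $\cA_\cT(\theta)$ that depends on $\theta$ through a finite partition. Let $\bB_\cT$ and $F_\cT$ be given by Lemma~\ref{lem:blind} for $\cA_\cT(\Theta)$. Each slot is assigned a uniformly random permutation $\omega$ of $[K]$, known to all nodes. The active streams in the slot are $\cT_i:=\{\omega_1,\ldots,\omega_i\}$, $i\in[K]$, and we send
\begin{equation}\label{eq:signal}
\bX=\sum_{i=1}^K\bU_i,\qquad \bU_i:=a^i\bB_{\cT_i}+a^{i-1}\bN_i,\qquad \bN_i\sim\CN(0,\mathbf I).
\end{equation}
All summands are independent given $(\omega,\Theta)$. Here $\bU_i$ is the current symbol of stream $\cT_i$, whose random codebook spans all the slots in which that stream is active. The power constraint holds with $a^{2K}=P/c$ for a constant $c$.

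Receiver $k$ decodes the streams $\cT\ni k$ in decreasing order of size. When it reaches a stream of size $i$, it has removed $\bU_{i+1},\ldots,\bU_K$ from every slot of that stream, because these symbols belong to supersets of $\cT$. It treats $\bU_1,\ldots,\bU_{i-1}$ as noise. The role of $\bN_i$ is to fill the space left free by $\bB_{\cT_{i-1}}$.

\begin{proposition}\label{prop:ach}
For a test $\phi$, let
\[
\rho(\phi):=\sum_{i=1}^K\frac1{i\binom Ki}\sum_{|\cT|=i}\ \min_{k\in\cT}p_{k,\cT}\;-\;1 .
\]
The scheme achieves the sum rate $\log P+\rho(\phi)\log\log P-o(\log\log P)$. If $\phi$ is simple, the last term can be replaced by $O(1)$.
\end{proposition}
\begin{proof}
Fix $\epsilon>0$. Approximate $\{(\theta,\bg):\phi(\theta,\bg)\notin\cT\}$ by a finite union of measurable rectangles, under the sum of the laws of $(\Theta,\bg(\bH_k))$. Then apply Lemma~\ref{lem:dense} to its finitely many sections. We obtain simple sets with
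\[
\bigl|\Prob(\bg(\bH_k)\in\cA_\cT(\Theta))-(1-p_{k,\cT})\bigr|\le\epsilon\quad\text{for all }k,\cT .
\]
For a simple test we can take $\epsilon=0$.

Given $(\omega,\Theta)$ and a channel $\bh$, let $I_i(\bh):=h(\bh(\bU_1+\cdots+\bU_i)+Z)-h(Z)$, so that $I_0=0$. Then $I(\bU_i;Y\mid\bU_{i+1},\ldots,\bU_K)=I_i-I_{i-1}$. By the usual random coding argument \cite{EK}, successive decoding succeeds if
\begin{equation}\label{eq:rate}
R_\cT<\binom Ki^{-1}\min_{k\in\cT}\E\bigl[I_i(\bH_k)-I_{i-1}(\bH_k)\bigm|\cT_i=\cT\bigr],\qquad i=|\cT| .
\end{equation}

For $i\ge1$, the output in $I_i$ equals $a^{i-1}(a\bh\bB_{\cT_i}+\bh\bN_i+\zeta)$, where $\zeta$ is independent of the other two terms and has power $O(1+\|\bh\|^2)$. Deleting $\zeta$ lowers the entropy by at most $I(\zeta;\bh\bN_i+\zeta)=O(1+|\log\|\bh\||)$. With \eqref{eq:gain}, we get
\[
I_i(\bh)=(i-1)\log a^2+F_{\cT_i}(\bh)+O(1+|\log\|\bh\||).
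\]
Hence, by Lemma~\ref{lem:blind}, the mean of $I_i(\bH_k)$ given $\omega$ is $i\log a^2-(1-p_{k,\cT_i})\log\log a$, up to an error of $\epsilon\log\log a+O(1)$.

Given $\cT_i=\cT$, the set $\cT_{i-1}$ is $\cT$ with a uniformly chosen element removed. Since $p_{k,\cT}$ is additive in $\cT$, the mean of $p_{k,\cT_{i-1}}$ is $(1-1/i)p_{k,\cT}$. The expectation in \eqref{eq:rate} is therefore at least
\[
\log a^2+\Bigl(\frac{p_{k,\cT}}i-\one\{i=1\}-2\epsilon\Bigr)\log\log a-O(1).
\]
Summing over $\cT$ gives $K\log a^2+(\rho(\phi)-2K\epsilon)\log\log a-O(1)$. Finally, $K\log a^2=\log P-O(1)$, $\log\log a=\log\log P-O(1)$, and $\epsilon$ is arbitrary.
\end{proof}

\section{Sum Rate Upper Bound}\label{sec:conv}

\begin{proposition}\label{prop:conv}
For every fading law satisfying \eqref{eq:ass},
\[
\Csum(P)\le\log P+\tau(\eta_K-1)\log\log P+O(1).
\]
\end{proposition}

The proof occupies this section. Each receiver draws a codeword from its posterior distribution, and we reveal these $K$ samples one at a time. We shall show that a sample costs an extra $\log L$ bits in a slot only if it is closer to the true symbol than all earlier samples. In a random order this happens at most $\eta_K$ times on average, and the last occurrence turns out to be free.

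\subsection{Removing the common part}

Fix a sequence of codes with sum rate $R$ and vanishing error probability. The error probability of user $k$ depends only on the law of $(\Theta,\bH_k)$, so we may couple the users as we wish.

In each slot, draw $\chi_t\in\{0,1\}$ with $\Prob(\chi_t=0\mid\Theta_t)=\int f_0$. Thus $\E\chi_t=\tau$. If $\chi_t=0$, all users receive one direction, drawn with density proportional to $f_0$. If $\chi_t=1$, they receive independent directions with densities proportional to $f_k-f_0$. Each $\bH_{k,t}$ is then drawn independently from its law given $\Theta_t$ and its direction.

Let $\Xi$ consist of $\Theta^n$, $\chi^n$, and all channels and outputs in the slots with $\chi_t=0$. We give $\Xi$ to every receiver. In those slots, we then redefine the input as zero and the channels and noises as fresh standard Gaussian variables. The resulting system has three properties.
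\begin{enumerate}
\item $\bX_t$ is a function of $(W,\Xi)$, it vanishes if $\chi_t=0$, and $\sum_t\E\|\bX_t\|^2\le nP$.
\item Given $\Xi$, the tuple $W$ and all the $\bH_{k,t}$ and $Z_{k,t}$ are mutually independent. Moreover, $\E\|\bH_{k,t}\|^2=O(1)$ and $h(\bH_{k,t}\mid\Xi)\ge-O(1)$.
\item $W_k$ is decodable from $(\Xi,\bH_k^n,Y_k^n)$, and
\begin{equation}\label{eq:cut}
I(W;\Xi)+I(W;Y_k^n\mid\bH_k^n,\Xi)\le nL+O(n).
\end{equation}
\end{enumerate}
For the entropy bound in 2), note that the original channel has $h(\bH_k\mid\Theta,\chi)\ge h(\bH_k\mid\Theta)-1$, and that its second moment bounds the contribution of $\{\chi=0\}$ from above. For \eqref{eq:cut}, note that outputs with a common direction have a scalar sufficient statistic. Slot $t$ thus contributes at most $\E\log\bigl(1+\sum_k\|\bH_{k,t}\|^2\,\E[\|\bX_t\|^2\mid\Theta^n]\bigr)$, in terms of the original variables. Now use $1+xy\le(1+x)(1+y)$ and Jensen's inequality.

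From here on, \emph{all information measures and independence statements are conditional on $\Xi$}. We omit $\Xi$ from the notation, and expectations include the average over $\Xi$.

\subsection{Posterior samples}

Let $W^{(k)}$ be a whole message tuple, drawn with fresh randomness from the law of $W$ given $(\bH_k^n,Y_k^n)$. Let $\bX^{(k)}_t$ be its codeword, and define
\[
\ell_{k,t}:=\bigl\lceil\log\bigl(1+\|\bX_t-\bX_t^{(k)}\|^2\bigr)\bigr\rceil .
\]
The triples $(W^{(k)},\bH_k^n,Y_k^n)$ and $(W,\bH_k^n,Y_k^n)$ have the same law. Hence, by Jensen's inequality,
\begin{equation}\label{eq:meanl}
\sum_t\E\ell_{k,t}\le n(L+4).
\end{equation}
For the same reason, the $k$th component of $W^{(k)}$ differs from $W_k$ with at most twice the error probability of user $k$. Fano's inequality gives
\begin{equation}\label{eq:fano}
H(W\mid W^{(1)},\ldots,W^{(K)})=o(n).
\end{equation}

Until the end of Section~\ref{sec:next}, we fix $k$, drop this index, and write $W'$ and $\bX'_t$ for the sample. Put $I_\star:=I(W;Y^n\mid\bH^n)$. The variable $Z'_t:=Y_t-\bH_t\bX'_t$ is $\CN(0,1)$, and
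\begin{equation}\label{eq:align}
\bH_t(\bX_t-\bX'_t)=Z'_t-Z_t .
\end{equation}

We shall keep only one coordinate of the channel random. Let $\bv_t$ be i.i.d.\ uniform unit row vectors, independent of everything above, and set
\[
G_t:=\bH_t\bv_t^\herm,\qquad \bH^\perp_t:=\bH_t-G_t\bv_t,\qquad \Omega:=(\bv_t,\bH_t^\perp)_{t\in[n]} .
\]
Given $\Omega$, the $G_t$ are independent, with laws that we denote by $\mu_t$. The pair $(\Omega,G^n)$ is independent of $W$, and it is also independent of $W'$. Since $\bH_t^\perp$ has bounded second moment, property 2) and the chain rule give $h(G_t\mid\Omega)\ge-O(1)$.

\begin{lemma}\label{lem:first}
$I(W;W')\le I(W;W'\mid\Omega)\le I_\star-\sum_t\E\ell_t+O(n)$.
\end{lemma}
\begin{proof}
The first inequality holds because $\Omega$ is independent of $W$. Let $d_t:=\bv_t(\bX_t-\bX_t')$. If $|d_t|\ge1$, then by \eqref{eq:align} we can compute $G_t$ from $(W,W',\Omega)$ with error $(Z'_t-Z_t)/d_t$. Otherwise, we estimate $G_t$ by zero. Applying \eqref{eq:cross} with $\sigma^{-1}=\max\{1,|d_t|\}$ gives
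\[
h(G_t\mid W,W',\Omega)\le-\E\log^+|d_t|^2+O(1)\le-\E\ell_t+O(1).
\]
The last step holds because $\bv_t$ is isotropic and independent of $\bX_t-\bX'_t$. As $h(G^n\mid W',\Omega)=\sum_th(G_t\mid\Omega)\ge-O(n)$, it follows that
\[
I(W;G^n\mid W',\Omega)\ge\sum_t\E\ell_t-O(n).
\]
Subtract this from the data processing bound $I(W;W',G^n\mid\Omega)\le I_\star$.
\end{proof}

\subsection{The cost of a further sample}\label{sec:next}

We now suppose that earlier samples already locate the codeword to some accuracy. To exploit this, we shall redraw the channel near its true value while preserving its law exactly. An approximate law would not do, since Lemma~\ref{lem:blind} shows that a bounded change of density can move the output entropy by order $\log L$.

For an integer $x\ge1$, the \emph{cells of level $x$} are the rectangles of the $2^{-\lfloor x/2\rfloor}\times2^{-\lceil x/2\rceil}$ grid in $\mathbb C$. They have area $2^{-x}$ and diameter at most $2\cdot2^{-x/2}$. The only cell of level $0$ is $\mathbb C$. These partitions are nested.

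\begin{lemma}\label{lem:match}
Let $G\sim\mu$, let $r\ge0$ be a bounded integer random variable, and let $\cC$ be the cell of level $r$ containing $G$. Suppose that $\Prob(r\le x\mid G)\ge\epsilon_x>0$ for all $x\ge1$. Then one can attach to each possible cell a probability measure $\mu_\cC$ on that cell, such that $\E\mu_\cC=\mu$ and
\[
\E D(\mu_\cC\|\mu)\le\E r+\E\bigl[\one\{r\ge1\}\log(1/\epsilon_r)\bigr]+2\,\E\log(1+|G|^2)+c_0,
\]
where $c_0$ is an absolute constant.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:match}.
\end{proof}

Define $\kappa(x):=\log^+(L/\max\{x,1\})$, with $\kappa(\infty):=0$.

\begin{lemma}\label{lem:next}
Let $S$ be a function of $W$ and of the other users' samples. Suppose that $S$ determines vectors $\bc_t$ and integers $\nu_t\ge0$ with $\|\bX_t-\bc_t\|^2\le2^{\nu_t}$. Then, for every fixed $\delta\in(0,1]$,
\[
I(W;W'\mid S)\le\sum_t\E\bigl[(\nu_t-\ell_t)^++\delta\,\one\{\ell_t>\nu_t\}\,\kappa(\ell_t-\nu_t)\bigr]+O(n).
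\]
\end{lemma}
\begin{proof}
We bound $I(S;W'\mid\Omega)$ from below in four steps.

\emph{1) Choice of the cells.} Let $q_t$ be i.i.d.\ non-negative integers, independent of everything above, with $\Prob(q_t\ge i)=2^{-\delta i}$. Put
\[
s_t:=(\ell_t-\nu_t)^+,\quad \Delta_t:=\lceil L2^{-q_t}\rceil,\quad j_t:=\Delta_t\bigl(\lfloor s_t/\Delta_t\rfloor-1\bigr)^+,\quad r_t:=s_t-j_t .
\]
Then $\min\{s_t,\Delta_t\}\le r_t\le\min\{s_t,2\Delta_t-1\}$. Consequently, $r_t=0$ exactly when $s_t=0$, and $\kappa(r_t)\le\kappa(s_t)+q_t$. For an integer $x\ge1$, the event $q_t\ge\kappa(x)+1$ forces $2\Delta_t-1\le x$, and hence $r_t\le x$. This event has probability at least
\[
\epsilon_x:=2^{-\delta(\kappa(x)+2)} .
\]
Moreover, $j_t$ is determined by $q_t$ and the integer $j_t/\Delta_t\le2^{q_t}\ell_t/L$. By \eqref{eq:meanl},
\begin{equation}\label{eq:Hj}
\sum_tH(j_t)\le\sum_t\Bigl(H(q_t)+\E q_t+\log\bigl(e(1+\E\ell_t/L)\bigr)\Bigr)=O(n).
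\end{equation}
Let $\cC_t$ be the cell of level $r_t$ containing $G_t$.

\emph{2) Resampling.} We replace $G_t$ by a new variable $\tilde G_t$, for $t=1,\ldots,n$ in turn. We maintain the invariant that the current sequence has law $\prod_t\mu_t$ given $(\Omega,W')$. At step $t$, let
\[
\Gamma_t:=(\Omega,W',\tilde G_1,\ldots,\tilde G_{t-1},G_{t+1},\ldots,G_n).
\]
Given $\Gamma_t$, we have $G_t\sim\mu_t$, and $r_t$ is bounded because the codebook is finite. Also, $q_t$ is independent of $(\Gamma_t,G_t)$. Lemma~\ref{lem:match} therefore applies to the conditional law of $(G_t,r_t)$ given $\Gamma_t$, with the above $\epsilon_x$. Using fresh randomness, draw $\tilde G_t$ from the measure that the lemma attaches to $\cC_t$. Then $\tilde G_t\in\cC_t$, and $\tilde G_t\sim\mu_t$ given $\Gamma_t$, which preserves the invariant.

By the invariant, $I(S;\tilde G^n\mid W',\Omega)$ is the sum over $t$ of the mean divergence from $\mu_t$ of the law of $\tilde G_t$ given $(S,W',\Omega,\tilde G^{t-1})$. That law is a mixture of the measures used in step $t$. Convexity of the divergence, Lemma~\ref{lem:match} and $\kappa(r_t)\le\kappa(s_t)+q_t$ yield
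\begin{equation}\label{eq:kl}
I(S;\tilde G^n\mid W',\Omega)\le\sum_t\E\bigl[r_t+\delta\,\one\{s_t\ge1\}\kappa(s_t)\bigr]+O(n).
\end{equation}

\emph{3) A virtual output.} Let $\tilde\bH_t:=\bH_t^\perp+\tilde G_t\bv_t$ and $\tilde Y_t:=\tilde\bH_t\bX'_t+\tilde Z_t$, with fresh noise. The tuple $(\Omega,W',\tilde G^n,\tilde Y^n)$ has the same law as $(\Omega,W,G^n,Y^n)$. Hence
\begin{equation}\label{eq:same}
I(S,W';\tilde Y^n\mid\tilde G^n,\Omega)=I(W';\tilde Y^n\mid\tilde G^n,\Omega)=I_\star .
\end{equation}
The triangle inequality gives $\|\bX'_t-\bc_t\|\le2\cdot2^{(\nu_t+s_t)/2}$. If $s_t=0$, then $|\tilde\bH_t(\bX'_t-\bc_t)|\le2\|\tilde\bH_t\|2^{\nu_t/2}$. If $s_t\ge1$, then $|\tilde G_t-G_t|\le2\cdot2^{-r_t/2}$, and by \eqref{eq:align},
\[
|\tilde\bH_t(\bX'_t-\bc_t)|\le|Z_t-Z'_t|+\|\bH_t\|2^{\nu_t/2}+4\cdot2^{(\nu_t+j_t)/2}.
\]
Thus $\E\bigl[|\tilde Y_t-\tilde\bH_t\bc_t|^2\,2^{-\nu_t-j_t}\bigr]=O(1)$. We reveal the $j_t$ at the cost \eqref{eq:Hj} and apply \eqref{eq:cross}, to obtain
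\begin{equation}\label{eq:out}
I(W';\tilde Y^n\mid S,\tilde G^n,\Omega)\le\sum_t\E[\nu_t+j_t]+O(n).
\end{equation}

\emph{4) Combining the bounds.} By the chain rule and data processing, and then by \eqref{eq:kl}--\eqref{eq:out},
\begin{align*}
I(S;W'\mid\Omega)&=I(S;W',\tilde G^n\mid\Omega)-I(S;\tilde G^n\mid W',\Omega)\\
&\ge I(S;\tilde Y^n\mid\tilde G^n,\Omega)-I(S;\tilde G^n\mid W',\Omega)\\
&\ge I_\star-\sum_t\E\bigl[\nu_t+s_t+\delta\,\one\{s_t\ge1\}\kappa(s_t)\bigr]-O(n).
\end{align*}
By property 2), $\Omega$ is independent of $(W,S)$, and $S$ is independent of $W'$ given $(W,\Omega)$. Therefore,
\[
I(W;W'\mid S)\le I(W;W'\mid S,\Omega)=I(W;W'\mid\Omega)-I(S;W'\mid\Omega).
\]
Lemma~\ref{lem:first} and the identity $\nu_t+s_t-\ell_t=(\nu_t-\ell_t)^+$ finish the proof.
\end{proof}

\subsection{Averaging over the user orders}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Let $\delta:=1/(2K\cdot K!)$ and fix a permutation $\omega$ of the users. Define $\nu_{0,t}:=\infty$ and $\nu_{i,t}:=\min_{j\le i}\ell_{\omega_j,t}$. Call position $i$ a \emph{record} in slot $t$ if $\nu_{i,t}<\nu_{i-1,t}$.

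Let $S_i$ consist of the samples $W^{(\omega_j)}$ and the sequences $(\nu_{j,t})_t$ for $j\le i$. Then $S_i$ identifies the latest record in each slot. The sample at that record provides a vector $\bc_t$ with $\|\bX_t-\bc_t\|^2\le2^{\nu_{i,t}}$.

To describe a new record value $\ell$ given the previous value $\nu>\ell$, we use the length function
\[
\psi(\ell\mid\nu):=\min\Bigl\{\frac\ell2,\ \log L+\frac\ell L-\frac12\max\{\kappa(\ell),\kappa(\nu-\ell)\}\Bigr\}.
\]
The sum $\sum_{0\le\ell<\nu}2^{-\psi(\ell\mid\nu)}$ is bounded by an absolute constant. Indeed, so are the three sums
\[
\sum_{\ell\ge0}2^{-\ell/2},\qquad \frac1L\sum_{\ell\ge0}2^{-\ell/L},\qquad \frac1L\sum_{0\le x\le L}2^{\kappa(x)/2}.
\]
Hence $H(\nu_{i,t}\mid\nu_{i-1,t})\le\E\bigl[\one\{i\text{ is a record}\}\,\psi(\nu_{i,t}\mid\nu_{i-1,t})\bigr]+O(1)$.

With $S_0$ constant, the chain rule gives
\[
I(W;S_K)\le\sum_{i=1}^K\Bigl(I(W;W^{(\omega_i)}\mid S_{i-1})+\sum_tH(\nu_{i,t}\mid\nu_{i-1,t})\Bigr).
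\]
Apply Lemma~\ref{lem:first} for $i=1$ and Lemma~\ref{lem:next} for $i\ge2$. The terms $(\nu_{i-1,t}-\ell_{\omega_i,t})^+=\nu_{i-1,t}-\nu_{i,t}$ telescope. With \eqref{eq:cut} and \eqref{eq:fano}, we obtain
\begin{equation}\label{eq:total}
nR\le nL+\sum_t\E\Phi_{\omega,t}+O(n)+o(n),
\end{equation}
where, omitting the index $t$,
\[
\Phi_\omega:=\sum_{i\text{ record}}\psi(\nu_i\mid\nu_{i-1})-\nu_K+\delta\sum_{i:\,\ell_{\omega_i}>\nu_{i-1}}\kappa(\ell_{\omega_i}-\nu_{i-1}).
\]

We claim that, in every slot and for every realization,
\begin{equation}\label{eq:avg}
\frac1{K!}\sum_\omega\Phi_\omega\le\chi\,(\eta_K-1)\log L+\frac1L\sum_k\ell_k .
\end{equation}
The final record has value $\nu_K$, so together with the term $-\nu_K$ it contributes at most $-\nu_K/2$. If all $\ell_k$ are equal, there are no other terms and \eqref{eq:avg} holds. This covers the case $\chi=0$.

Otherwise, note that position $i$ is a record in at most a fraction $1/i$ of the orders. There are thus at most $\eta_K-1$ non-final records on average, and one of value $\ell$ costs at most $\log L+\ell/L$. These costs are covered by the right side of \eqref{eq:avg}.

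It remains to absorb the last sum in $\Phi_\omega$. Let $x<y$ be two of the values $\ell_k$ with the smallest positive difference, and put $\kappa_\star:=\kappa(y-x)$. That sum, with its factor $\delta$, is at most $\delta K\kappa_\star=\kappa_\star/(2K!)$ in every order. So it suffices to find one order in which the above estimates have slack $\kappa_\star/2$. Take an order whose first two values are $y$ and $x$.
\begin{itemize}
\item If $x$ is not the smallest value, the second record is non-final. It saves $\kappa_\star/2$ by the definition of $\psi$.
\item If $x$ is the smallest value, the first record saves $\kappa(y)/2$ and the final record contributes at most $-x/2$. Since $y\le(y-x)2^x$, we have $\kappa(y)+x\ge\kappa_\star$.
\end{itemize}
This proves \eqref{eq:avg}. Now average \eqref{eq:total} over $\omega$, use $\E\chi_t=\tau$ and \eqref{eq:meanl}, and let $n\to\infty$.
\end{proof}

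\section{Constant-Gap Optimality and Non-Optimality}\label{sec:opt}

\subsection{RS with layered precoding meets the upper bound}

\begin{corollary}\label{cor:main}
If a separating test exists, in particular if $K=2$, then
\[
\lim_{P\to\infty}\frac{\Csum(P)-\log P}{\log\log P}=\tau(\eta_K-1).
\]
If a simple separating test exists, then
\[
\Csum(P)=\log P+\tau(\eta_K-1)\log\log P+O(1),
\]
and the scheme \eqref{eq:signal} achieves the sum capacity to within a constant gap.
\end{corollary}
\begin{proof}
Let $z_j:=\E\int_{\{\phi=j\}}f_0$, so that $\sum_jz_j=1-\tau$. For $k\in\cT$, separation gives $p_{k,\cT}=1-\sum_{j\notin\cT}z_j$. The average of this quantity over $|\cT|=i$ is $\tau+(1-\tau)i/K$. Hence $\rho(\phi)=\tau\eta_K+(1-\tau)-1=\tau(\eta_K-1)$, and Propositions~\ref{prop:ach} and~\ref{prop:conv} agree.
\end{proof}

\begin{example}[Bounded estimation errors]
Let $\Theta$ take finitely many values, each specifying pairwise linearly independent estimates $\hat\bh_1,\ldots,\hat\bh_K$. Suppose that \eqref{eq:ass} holds and that $\|\bH_k-\hat\bh_k\|\le\epsilon$. After a unitary change of antenna coordinates, all estimates have non-zero first entries. Choose a real linear function that takes distinct values at the $K$ estimated directions. If $\epsilon$ is small enough, thresholds on this function form a simple test that never errs. Therefore,
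\[
\Csum(P)=\log P+\Bigl(\frac12+\cdots+\frac1K\Bigr)\log\log P+O(1).
\]
Using more than two antennas, or a smaller fixed $\epsilon$, affects only the constant.
\end{example}

\begin{example}[Two-user Ricean fading]
Let $\bH_k\sim\CN(\hat\bh_k,\sigma^2\mathbf I)$, where $\hat\bh_1,\hat\bh_2$ are fixed, linearly independent and of equal norm. With respect to the isotropic law, the two direction densities are the same increasing function of $|\bh\hat\bh_k^\herm|/\|\bh\|$. The maximum likelihood test thus takes the sign of
\[
|\bh\hat\bh_1^\herm|^2-|\bh\hat\bh_2^\herm|^2=\operatorname{Re}\Bigl[\bh(\hat\bh_1-\hat\bh_2)^\herm\;\overline{\bh(\hat\bh_1+\hat\bh_2)^\herm}\Bigr].
\]
Rotate the coordinates so that $\hat\bh_1+\hat\bh_2$ lies on the first axis. The decision regions are then half-spaces in $\bg$, and so $\Csum(P)=\log P+\frac\tau2\log\log P+O(1)$.
\end{example}

\subsection{RS with Gaussian codebooks is not constant-gap optimal}

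Consider now the scheme of \cite{LYS} with arbitrary precoders. Stream $\cT$ uses an independent $\CN(0,\bQ_\cT(\Theta))$ codebook. Receiver $k$ jointly decodes the streams $\cT\ni k$ and treats the others as noise.

\begin{proposition}\label{prop:gauss}
The sum rate of this scheme is at most $\log P+O(1)$, uniformly in the covariances.
\end{proposition}
\begin{proof}
Let $\bQ_k:=\sum_{\min\cT\ge k}\bQ_\cT$, so that $\bQ_{K+1}=0$. Give receiver $k$ all streams with $\min\cT<k$. Its decoding constraint implies
\[
\sum_{\min\cT=k}R_\cT\le\E\log(1+\bH_k\bQ_k\bH_k^\herm)-\E\log(1+\bH_k\bQ_{k+1}\bH_k^\herm).
\]
If $\bw$ is a leading unit eigenvector of $\bQ$, then
\[
\min\{1,|\bh\bw|^2/M\}\le\frac{1+\bh\bQ\bh^\herm}{1+\operatorname{tr}\bQ}\le1+\|\bh\|^2 .
\]
By \eqref{eq:dv} with $u=|\bh\bw|^{-1}$, each expectation above is thus $\E\log(1+\operatorname{tr}\bQ)+O(1)$ for the corresponding $\bQ$. The sum over $k$ telescopes to at most $\log(1+P)+O(1)$.
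\end{proof}

With two users and perfect CSIT, Gaussian RS is constant-gap optimal \cite{LYS}. With two users and finite-precision CSIT, it is so for the sum rate if and only if $\tau=0$.

\subsection{Overlapping laws with three or more users}

For $K\ge3$ a separating test need not exist, and we do not determine the coefficient in that case. The bounds are nevertheless close when the CSIT is accurate. If some test misidentifies each user with probability at most $\epsilon$, then $p_{k,\cT}\ge1-\epsilon$ for $k\in\cT$, and
\[
(1-\epsilon)\eta_K-1-o(1)\le\frac{\Csum(P)-\log P}{\log\log P}\le\eta_K-1+o(1).
\]
For instance, let independent Rayleigh users report their directions with a common quantizer having $2^b$ equiprobable cells. Then one can take $\epsilon=(K-1)2^{-b}$.

\section{Conclusion}\label{sec:concl}

Under finite-precision CSIT, serving $K$ users instead of one gains at most $(\eta_K-1)\log\log P+O(1)$ bits. RS with one stream per subset and one beam per binary layer attains this coefficient when the users' uncertainty sets are disjoint. For two users, the coefficient is half the total variation distance between the direction laws. The additive constants depend on the fading law and have not been optimized, so the results are statements about high power. The exact coefficient for three or more users with general overlaps remains open, as does fading with memory.

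\appendices

\section{Proof of Lemma~\ref{lem:blind}}\label{app:blind}

If $\cA$ is empty or $a$ is bounded, a Gaussian symbol on the first antenna suffices. Otherwise, let $\cA$ be the union of the wedges $\{\alpha_r\beta_r\le0\}$, $r\in[N]$. Put $m:=\lfloor\log a/(2N)\rfloor\ge1$ and $J:=2Nm$.

Form a list of affine functions $c_1,\ldots,c_J$ consisting of $N$ blocks of length $2m$. Entry $i$ of block $r$ is
\[
\alpha_r+\min\{i/m,1\}(\beta_r-\alpha_r).
\]
We can write $c_j(\bg(\bh))=\operatorname{Im}(\bh\bw_j/h_1)$ with $\|\bw_j\|=O(1)$. Let $\xi$ be a real standard Gaussian variable, let $b_j$ be independent uniform signs, and set
\[
\bB:=\xi\,(1,0,\ldots,0)^{\mathsf T}+\sum_{j=1}^J2^{-j}b_j\bw_j .
\]

By \eqref{eq:gain}, replacing $a\bh$ by $2^J\bh/h_1$ changes $F$ by $O(1+|\log|h_1||)$. The imaginary part of the output is then
\[
y=y_0(b)+\operatorname{Im}Z,\qquad y_0(b):=\sum_j2^{J-j}b_jc_j(\bg).
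\]
Given $y$, the real part carries at least $J$ bits, because of $\xi$. It carries at most $J+O(\log(2+\|\bg\|))$ bits, because of its variance. With $d(\bg):=H(b\mid y)$, it follows that $F=\log a^2-d(\bg)$, up to an error whose mean absolute value is $O(1)$.

Put $\Lambda:=2+\max_r(|\alpha_r|+|\beta_r|)$ and $\lambda:=\min_r\min\{|\alpha_r|,|\beta_r|\}$, evaluated at $\bg$. Both have integrable logarithms. Since $d\ge0$ and $\log m=\log\log a+O(1)$, the following three bounds prove the lemma.

\subsubsection*{1) If $\bg\in\cA$, then $d\ge\log m-\log\Lambda-3$}
Some block has an index $j_0$ in its first half with $|c_{j_0}|\le\Lambda/m$. Then $|c_{j_0+i}|\le(i+1)\Lambda/m$ for $1\le i\le m$, and all later coefficients are at most $\Lambda$ in size. The terms of $y_0$ after $j_0$ therefore have total magnitude at most
\[
2^{J-j_0}\Lambda(3/m+2^{-m})\le4\Lambda2^{J-j_0}/m .
\]
The right side is at least one. The first $j_0$ digits carry at most $j_0$ bits. Applying the Gaussian capacity bound to the remaining digits gives $I(b;y)\le J-\log m+\log\Lambda+3$.

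\subsubsection*{2) If $\bg\notin\cA$, then $d=O(1+\log(\Lambda/\lambda))$}
Reveal the integer part of $\operatorname{Im}Z$, at a cost of $O(1)$ bits. The remaining noise is bounded by one. Extend $b$ to an infinite sequence of independent signs, and let $j$ be entry $i$ of block $r$. After subtracting the earlier digits and dividing by $2^{J-j}c_j$, we observe $b_j+u+e$. Here $u:=\sum_{l\ge1}2^{-l}b_{j+l}$ is uniform on $[-1,1]$, and
\[
|e|\le\epsilon_j:=\frac{2|\beta_r-\alpha_r|}{m|c_j|}\one\{i<m\}+\frac{3\Lambda}{\lambda}2^{i-2m}.
\]
The first term covers the drift of the coefficients within the block. The second covers the digits after the block and the noise.

If the observation exceeds $\epsilon_j$ in magnitude, its sign is $b_j$. Otherwise $|b_j+u|\le2\epsilon_j$, which has probability at most $\epsilon_j$. By the chain rule, $d\le O(1)+\sum_j\min\{1,\epsilon_j\}$. Within a block, the first terms sum to at most $2|\ln(\beta_r/\alpha_r)|$, by comparison with an integral. The second terms, truncated at one, sum to $O(1+\log(\Lambda/\lambda))$.

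\subsubsection*{3) $\E(d(\bg(\bH_k))-\log m)^+=O(1)$}
Let $V(\bg)$ be the average over $b$ of the number of $b'$ with $|y_0(b)-y_0(b')|\le1$. Then
\[
d\le H(b\mid\lfloor y_0\rfloor)+H(\lfloor y_0\rfloor\mid y)\le\log V+O(1).
\]
By \eqref{eq:dv} with $u=V/m$, it suffices to show that $\E V=O(m)$ under the isotropic channel $\bH_0$.

The difference $A:=y_0(b)-y_0(b')$ is an affine function of $\bg$. Let $A_0$ be its constant term, let $A_1$ be the norm of its gradient, and put $\|A\|:=|A_0|+A_1$. Under $\bH_0$, it is distributed as $A_0+A_1T$, where $T$ has density $\frac12(1+t^2)^{-3/2}$. Hence
\begin{equation}\label{eq:pair}
\Prob(|A|\le1)=O\bigl(1/(1+\|A\|)\bigr).
\end{equation}

Fix $b$ and $z\ge1$. We claim that only $O(z)$ sequences $b'$ have $\|A\|\le z$. Let $u_r:=2^{J-2mr}$. By linear independence, some linear functional on affine functions takes the value one at both $\alpha_r$ and $\beta_r$. It maps the contribution of block $r$ to $u_r$ times an integer, and this integer determines the digits of $b'$ in that block. The later blocks contribute $O(u_r)$.

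Given the earlier blocks, the condition $\|A\|\le z$ thus leaves $O(1+z/u_r)$ choices for block $r$, out of $u_{r-1}/u_r$ in all. The total number of choices is of order at most
\[
\prod_{r=1}^N\frac{\min\{u_{r-1},\max\{u_r,z\}\}}{u_r}\le z,
\]
as claimed. Summing \eqref{eq:pair} over the $O(J)$ dyadic ranges of $\|A\|$ gives $\E V=O(J)=O(m)$. \qed

\section{Proof of Lemma~\ref{lem:dense}}\label{app:dense}

Call a set approximable if, inside every ball, finite unions of slabs approximate it arbitrarily well in Lebesgue measure. It is enough to show that every Borel set is approximable. The whole space is approximable, and so are finite unions of approximable sets. We show below that the intersection of a slab and a half-space is approximable. The class is then closed under intersection with half-spaces. It therefore contains all finite unions of boxes, and hence all Borel sets.

The case of parallel boundaries is trivial. Otherwise, in suitable affine coordinates, we must approximate $\{x\ge0,\ 0\le y\le1\}$ within $\{|x|\le R\}$, and the other coordinates play no role. For even $m$, let $\mathcal U$ be the union over $b\in\{0,1\}^m$ of the slabs
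\[
0\le y-\sum_{j=1}^m2^{-j}b_j\,(x+2Rj/m)\le3R\,2^{-m}.
\]

If $-R\le x\le0$, some integer $0\le j_0\le m/2$ has $|x+2Rj_0/m|\le R/m$. The section of $\mathcal U$ at $x$ is covered by $2^{j_0}$ intervals of length $O(R2^{-j_0}/m)$. It thus has measure $O(R/m)$.

If $0<x\le R$, the factors $x+2Rj/m$ are positive, increasing and at most $3R$. Each weight $2^{-j}(x+2Rj/m)$ is then at most the sum of the later weights plus $3R2^{-m}$. By downward induction on $j$, the section is a single interval, and its length is at least $x$.

Now translate $\mathcal U$ in the $y$ direction by all integer multiples of a small $\epsilon>0$. The translates cover every section with $\epsilon\le x\le R$. For large $m$, they cover a fraction at most $\epsilon$ of every section with $-R\le x\le0$. Finally, contract the $y$ axis and keep the finitely many translates whose offset lies in $[0,1]$. As $\mathcal U$ is bounded over $|x|\le R$, the errors near $y=0$ and $y=1$ vanish when the contraction is strong enough. The remaining error has area $O((1+R)\epsilon)$. \qed

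\section{Proof of Lemma~\ref{lem:match}}\label{app:match}

We process the cells from the finest level to level $0$, keeping a residual measure $\mu'\le\mu$ that starts as $\mu$. Let $\mathcal B$ be a cell of level $x$ with $w:=\Prob(G\in\mathcal B,\,r=x)>0$. So far, only its proper subcells have removed mass from it. Hence
\[
\mu'(\mathcal B)=\mu(\mathcal B)-\Prob(G\in\mathcal B,\,r>x)=\Prob(G\in\mathcal B,\,r\le x)\ge w .
\]
Set $\mu_{\mathcal B}:=\mu'(\cdot\mid\mathcal B)$ and subtract $w\mu_{\mathcal B}$ from $\mu'$. The residual stays non-negative, and a total mass of one is removed in the end. Thus $\E\mu_\cC=\mu$.

The cell of level $0$ contributes at most $w\log(1/w)\le1$ to the mean divergence. For $x\ge1$, the hypothesis gives $\mu'(\mathcal B)\ge\epsilon_x\mu(\mathcal B)$, and so
\[
D(\mu_{\mathcal B}\|\mu)\le\log\frac1{\epsilon_x}+\log\frac1{\mu(\mathcal B)} .
\]

To bound the last term, let $\gamma$ be the probability measure on $\mathbb C$ with density $\pi^{-1}(1+|z|^2)^{-2}$. On $\{r\ge1\}$, the cell $\cC$ has area $2^{-r}$ and bounded diameter, so
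\[
\log\frac1{\gamma(\cC)}\le r+2\log(1+|G|^2)+O(1),
\]
with an absolute constant. For $u\ge1$, the maximal cells of positive level with $\gamma(\mathcal B)>u\mu(\mathcal B)$ are disjoint. Their union thus has $\mu$-measure at most $1/u$. Integrating this tail bound gives
\[
\E\Bigl[\one\{r\ge1\}\log^+\frac{\gamma(\cC)}{\mu(\cC)}\Bigr]\le\log e .
\]
The last three displays prove the lemma. \qed

\end{document}
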